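\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defa}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bD}{\mathbf{D}_{\kappa,R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\hull}[1]{\langle #1\rangle}
\newcommand{\Loc}[1]{\mathrm{Loc}_{#1}^{\kappa,R,L}}

\title[A closed formula for the Moebius function]{Discarding tangled hyperbolic surfaces:\\ a closed formula for the Moebius function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
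Anantharaman and Monk remove tangled hyperbolic surfaces from moduli space by means of a recursively defined Moebius function. We write this function in closed form, as a signed count of families of tangles. Their inversion formula then becomes the binomial identity, multiplicativity is immediate, and a sign-reversing involution bounds the function. We also give a short proof, with a smaller exponent, of their polynomial bound on the number of topological types of geodesics in tangle-free surfaces.
\end{abstract}

\maketitle

\section{Introduction}

In their work on the spectral gap of random hyperbolic surfaces \cite{AMgap}, Anantharaman and Monk have to exclude the surfaces that contain certain patterns, called \emph{tangles}. This step rests on the two theorems of \cite{AM}. A Moebius inversion formula makes the exclusion compatible with integration over moduli space, and a counting theorem shows that the remaining surfaces carry few types of geodesics. The surveys \cite{AH,Petri} describe how they are used; we know of no proofs other than the original ones. This article gives simpler proofs of both, using no result of \cite{AM}.

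\subsection{Tangles in graphs and surfaces}

Tangles come from Friedman's work on random regular graphs \cite{Friedman}, and were brought to hyperbolic geometry by Monk and Thomas \cite{MT}. Fix $\kappa,R>0$. A \emph{tangle} is a simple closed geodesic of length $\leq\kappa$, or a pair of pants or once-holed torus whose boundary geodesics all have length $\leq R$. A surface containing none is \emph{tangle-free}.

\subsection{The counting theorem}

Let $\Loc{\chi}$ be the set of topological types of filling closed geodesics of length $\leq L$, over all tangle-free surfaces of absolute Euler characteristic between $1$ and $\chi$ (see \S\ref{s:types}).

\begin{thm}\label{t:count-intro}
For $0<\kappa<R$ and $L>0$,
\[
\#\Loc{\chi}=\cO_\chi\Big(\frac LR\Big(1+\frac L\kappa\Big)^{(12\chi+21)L/R}\Big).
\]
\end{thm}

This is \cite[Theorem 1.1]{AM}, with $12\chi+21$ in place of the larger number $18(1+\chi)$. The original proof rebuilds a geodesic from a cyclic chain of pairs of pants and tori, with connecting segments and winding numbers. It counts the chains in Dehn--Thurston coordinates for a specially constructed pants decomposition, and relies on a theorem of de Graaf and Schrijver. We just cut the geodesic into fewer than $4L/R$ simple arcs, and read how each arc crosses a Delaunay triangulation.

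The reason why the arcs are long is taken from \cite{AM}: a maximal simple arc is what is called there a \emph{volute}, a construction going back to Luo and Tan \cite{LT}. Counting simple arcs through their crossing numbers is classical, see Birman and Series \cite{BS}. On a fixed surface, Lipnowski and Wright \cite{LW} counted geodesics under the tangle-free hypothesis, and Parlier \cite{Parlier} used the decomposition dual to ours to count curves with few self-intersections.

\subsection{Inclusion--exclusion for integers and for surfaces}

Let $T$ be the set of prime factors of an integer $n$. The identity $\sum_{F\subset T}(-1)^{\#F}=\mathbf 1_{T=\emptyset}$ turns into the classical formula $\sum_{d\mid n}\mu(d)=\mathbf 1_{n=1}$ when each set $F$ is replaced by its least common multiple.

For surfaces, Mirzakhani \cite{Mirz} and Lipnowski--Wright \cite{LW} applied inclusion--exclusion to the set of short geodesics, which are disjoint. It has also been applied to two-dimensional tangles \cite{AM29,HWX}, but these overlap in complicated ways. To avoid listing the configurations, \cite{AM} follows Friedman and defines a Moebius function by recursion.

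Our observation is that plain inclusion--exclusion needs no such list. A family of tangles has a ``least common multiple'', namely the subsurface that it weakly fills, and it is enough to group the families accordingly. In lattice theory this is the argument behind Rota's crosscut theorem \cite{Rota}.

\subsection{The closed formula}

The notation is detailed in \S\ref{s:tangles}. Briefly, $\bM$ is the space of labelled compact hyperbolic surfaces, possibly disconnected and with components reduced to circles, and $\bD\subset\bM$ consists of those weakly filled by tangles. For $Z\in\bM$, we write $\cS(Z)$ for its set of labelled subsurfaces, $T(Z)$ for its set of tangles, and $N(Z)$ for its number of labellings.

\begin{thm}\label{t:main}
For any $\kappa,R>0$, there is exactly one function $\mu:\bM\to\R$ that does not depend on the labelling, vanishes outside $\bD$, and satisfies $\sum_{\tau\in\cS(Z)}\mu(\tau)=1$ for all $Z\in\bD$. It is given by
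\begin{equation}\label{e:mu}
\mu(Z)=\frac1{N(Z)}\sum_{\substack{F\subset T(Z)\\ F\text{ weakly fills }Z}}(-1)^{\#F+1}.
\end{equation}
Moreover, for every $Z\in\bM$,
\begin{equation}\label{e:inversion}
\sum_{\tau\in\cS(Z)}\mu(\tau)=
\begin{cases}0&\text{if $Z$ is tangle-free,}\\ 1&\text{otherwise.}\end{cases}
\end{equation}
\end{thm}

Apart from \eqref{e:mu}, this is the main result of \cite{AM} (Theorem 1.2, stated precisely as Theorem 3.1, and Corollary 1.3). In that paper, four inductions give the values on circles, the existence of $\mu$, its multiplicativity and an upper bound; the last one also needs an estimate on the boundary length of the elements of $\bD$. With \eqref{e:mu}, the first three take a few lines each. The bound takes one paragraph, and its exponent is linear in the Euler characteristic instead of cubic.

\section{Tangles and subsurfaces}\label{s:tangles}

We recall the definitions of \cite[\S 2]{AM}, and record three standard facts.

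\subsection{The space $\bM$}

A \emph{c-surface} $Z$ is a non-empty finite disjoint union of metric circles and of compact connected oriented hyperbolic surfaces with geodesic (possibly empty) boundary. We write $\fc(Z)$ for its number of circles, and $\chi(Z)=\mathrm{Area}(Z)/2\pi$ for its absolute Euler characteristic.

A \emph{labelling} of $Z$ orients each circle, numbers the boundary components of each two-dimensional component, and numbers the components of $Z$, with the circles first and the signatures in a fixed order. If $m_{g,n}$ two-dimensional components have signature $(g,n)$, the number of labellings is
\begin{equation}\label{e:N}
N(Z)=2^{\fc(Z)}\,\fc(Z)!\prod_{(g,n)}m_{g,n}!\,(n!)^{m_{g,n}}.
\end{equation}
The space $\bM$ is the set of labelled c-surfaces, up to isometries preserving orientations and labels.

\subsection{Subsurfaces}

The circles and the boundary components of $Z$ are counted among its simple closed geodesics.

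\begin{defa}
A \emph{subsurface} of $Z$ is a subset that is a finite disjoint union, possibly empty, of simple closed geodesics and of compact surfaces with geodesic boundary. An element of $\cS(Z)$ is a non-empty subsurface together with a labelling. It defines a point of $\bM$.
\end{defa}

Let $p(Y)$ be the largest number of disjoint simple closed geodesics in $Y$, and put $\rho(Y)=\chi(Y)+p(Y)$. In signature $(g,n)$ we have $p=3g-3+2n\leq3\chi$, so $\rho(Y)\leq4\chi(Y)+\fc(Y)$.

\begin{lem}\label{l:rank}
If $Y\subsetneq Y'$ are subsurfaces, then $\rho(Y)<\rho(Y')$.
\end{lem}

\begin{proof}
Both $\chi$ and $p$ are non-decreasing. If the areas are equal, so are the two-dimensional parts. Then $Y'$ has an additional circle, and $p(Y)<p(Y')$.
\end{proof}

\subsection{The subsurface weakly filled by a family}

\begin{defa}
A family of subsurfaces of $Y$, with union $E$, \emph{weakly fills} $Y$ if every component of $Y\setminus E$ is a disc or an annulus.
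\end{defa}

The next fact is built into the definitions of \cite{AM}. We include a proof for completeness.

\begin{lem}\label{l:hull}
Let $F$ be a finite family of subsurfaces of $Z$. Among the subsurfaces containing all members of $F$, there is a smallest one, denoted $\hull F$, and it is the only one that $F$ weakly fills.
\end{lem}

\begin{proof}
We can work in each component of $Z$ separately, and the case of a circle is trivial. Let $E$ be the union of $F$. A component $U$ of $Z\setminus E$ is a complementary region of finitely many closed geodesics, so its corners are convex. If $U$ is neither a disc nor an annulus, its ends are therefore homotopic to disjoint simple closed geodesics of its metric completion. Remove from $U$ these geodesics and the collars that they cut off; nothing is removed at an end without corners. The remainder $U^\circ$ is the convex core of $U$ minus its frontier. It contains every open subset of $U$ bounded by disjoint simple closed geodesics.

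Put $\hull F=Z\setminus\bigcup U^\circ$. This is a subsurface, and $\hull F\setminus E$ consists of discs and annuli. If a subsurface $Y$ contains $E$, each component of $Z\setminus Y$ lies in some $U^\circ$, so $\hull F\subset Y$. If this inclusion is strict, a component of $Y\setminus\hull F$ is a circle of $Y$ or an incompressible surface of negative Euler characteristic. As it misses $E$, the family $F$ does not weakly fill $Y$.
\end{proof}

\subsection{Tangles and derived tangles}

\begin{defa}
We denote by $T(Z)$ the set of unlabelled subsurfaces of $Z$ that are tangles. We call $Z$ a \emph{derived tangle}, and write $Z\in\bD$, if some subset of $T(Z)$ weakly fills $Z$.
\end{defa}

Being a tangle is an intrinsic property, so $T(Y)=\{t\in T(Z):t\subset Y\}$ for any subsurface $Y$ of $Z$.

\begin{lem}\label{l:finite}
The set $T(Z)$ is finite. If $\fc(Z)=0$ and $r=\max(\kappa,R)$, then
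\[
1+\#T(Z)\leq(206\,\chi(Z)\,e^{r})^3.
\]
\end{lem}

\begin{proof}
A closed hyperbolic surface of genus $g$ has at most $3g-3$ simple closed geodesics of length $\leq2\operatorname{arcsinh}1$, and at most $(g-1)e^{r+6}$ oriented closed geodesics of length $\leq r$ other than their iterates \cite[Theorem 4.1.6, Lemma 6.6.4]{Buser}. Let $\fc(Z)=0$. Doubling the components with boundary, we find that $Z$ has $G\leq205\,\chi(Z)e^r$ unoriented simple closed geodesics of length $\leq r$. A two-dimensional tangle is determined by its one or three boundary geodesics and a choice of side. Hence $1+\#T(Z)\leq1+3G+2\binom G3\leq(1+G)^3$. In general, each circle adds at most one tangle.
\end{proof}

\section{The Moebius inversion formula}

Throughout this section, $\mu$ is \emph{defined} by \eqref{e:mu}. That is, $\mu=-\nu/N$, where
\[
\nu(Z)=\sum_{\substack{F\subset T(Z)\\ F\text{ weakly fills }Z}}(-1)^{\#F}.
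\]

\subsection{Proof of the inversion formula}

\begin{proof}[Proof of Theorem \ref{t:main}]
The number $\mu(Z)$ depends only on the isometry class of the unlabelled c-surface $Z$. It vanishes if $Z\notin\bD$, since the sum is then empty.

A non-empty subsurface $Y$ of $Z$ underlies $N(Y)$ elements of $\cS(Z)$. By Lemma \ref{l:hull}, a non-empty family $F\subset T(Z)$ weakly fills exactly one such $Y$. Therefore
\[
\sum_{\tau\in\cS(Z)}\mu(\tau)=-\sum_{Y\neq\emptyset}\nu(Y)
=-\sum_{\emptyset\neq F\subset T(Z)}(-1)^{\#F}=\mathbf 1_{T(Z)\neq\emptyset},
\]
where each sum has finitely many non-zero terms. This is \eqref{e:inversion}. In particular the sum equals $1$ for $Z\in\bD$.

For uniqueness, suppose that the difference $\delta$ of two solutions is non-zero, and choose $Z$ with $\delta(Z)\neq0$ and $\rho(Z)$ minimal. Then $Z\in\bD$, and Lemma \ref{l:rank} gives $0=\sum_{\tau\in\cS(Z)}\delta(\tau)=N(Z)\delta(Z)$, a contradiction.
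\end{proof}

\subsection{Properties of the Moebius function}

The following statement contains \cite[Propositions 3.2 and 3.3]{AM}.

\begin{prp}\label{p:properties}
If $Z$ consists of $q$ circles, of lengths $\ell_1,\dots,\ell_q$, then
\[
\mu(Z)=\frac{(-1)^{q+1}}{2^qq!}\prod_{i=1}^q\mathbf 1_{[0,\kappa]}(\ell_i).
\]
If no component of $Z_1$ is homeomorphic to a component of $Z_2$, then
\[
\mu(Z_1\sqcup Z_2)=-\mu(Z_1)\mu(Z_2).
\]
\end{prp}

\begin{proof}
Tangles are connected, and weak filling is checked in each component. Thus $\nu(Z_1\sqcup Z_2)=\nu(Z_1)\nu(Z_2)$ for all $Z_1,Z_2$. On a circle of length $\ell$, we have $\nu=-\mathbf 1_{[0,\kappa]}(\ell)$. Both claims now follow from \eqref{e:N}.
\end{proof}

\begin{exa}
Let $Z$ be a four-holed sphere with boundary lengths $\leq R$ and no closed geodesic of length $\leq\kappa$. Suppose that it has $k\geq1$ interior simple closed geodesics of length $\leq R$. Its tangles are $2k$ pairs of pants, any two of which weakly fill it. So $\mu(Z)=(1-2k)/24$.
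\end{exa}

\subsection{An upper bound for the Moebius function}

\begin{thm}\label{t:bound}
Let $\kappa\leq R$, let $Z\in\bM$ and write $\chi=\chi(Z)$. Then, with the convention $0^0=1$,
\[
|\mu(Z)|\leq\frac{(206\,\chi)^{12\chi}}{2^{\fc(Z)}\,\fc(Z)!}\;e^{12\chi R}.
\]
\end{thm}

This is \cite[Theorem 3.7]{AM}, with the sequences $U_1(\chi)=(206\chi)^{12\chi}$ and $U_2(\chi)=12\chi$. The proof is Whitney's broken-circuit cancellation \cite{Whitney}; see \cite{BlassSagan} for its version in general lattices.

\begin{proof}
Since $\nu$ is multiplicative and $|\nu|\leq1$ on circles, it suffices by \eqref{e:N} to show that $|\nu(Z)|\leq(206\,\chi e^R)^{12\chi}$ when $\fc(Z)=0$.

Fix a total order on $T(Z)$. Call a tangle $t\in T(Z)$ \emph{redundant} for $F\subset T(Z)$ if $t\subset\hull{\{s\in F:s>t\}}$. If $F$ has a redundant tangle, take the largest one, $t$, and let $F'$ be the symmetric difference of $F$ and $\{t\}$. Then $\hull{F'}=\hull F$. As $F$ and $F'$ agree above $t$, the largest redundant tangle for $F'$ is again $t$. These families thus cancel in pairs in $\nu(Z)$. For any other family $F=\{t_1>\dots>t_k\}$, we have
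\[
\emptyset\subsetneq\hull{t_1}\subsetneq\hull{t_1,t_2}\subsetneq\dots\subsetneq\hull{t_1,\dots,t_k},
\]
so $k\leq\rho(Z)\leq4\chi$ by Lemma \ref{l:rank}. Hence $|\nu(Z)|\leq(1+\#T(Z))^{4\chi}$, and Lemma \ref{l:finite} concludes.
\end{proof}

\section{Counting types of geodesics in tangle-free surfaces}

This section is independent of the previous one. We assume $0<\kappa<R$.

\subsection{Topological types and statement of the result}\label{s:types}

Let $2g-2+n\geq1$. Consider the pairs $(Z,\gamma)$, where $Z$ is a connected tangle-free surface of signature $(g,n)$, and $\gamma$ is a primitive oriented closed geodesic of length $\leq L$ that \emph{fills} $Z$: its complement consists of discs and of annuli around boundary components. Two pairs have the same \emph{type} if an orientation-preserving homeomorphism $Z\to Z'$ sends $\gamma$ to a loop freely homotopic to $\gamma'$. Let $\Loc{g,n}$ be the set of types, and $\Loc{\chi}$ the union of these sets over $1\leq2g-2+n\leq\chi$.

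Simple geodesics, which fill only a circle, form one further type. We leave it out, as one must for a bound that tends to $0$ when $R\to\infty$. The only property of filling geodesics that we use is that they are not simple.

\begin{thm}\label{t:count}
Let $d=6g-6+3\max(n,1)$. The set $\Loc{g,n}$ is empty if $L\leq R/2$. In general, for a constant $C_{g,n}$ depending only on $(g,n)$,
\[
\#\Loc{g,n}\leq C_{g,n}\bigg(4d^2\Big(1+\frac{4L}\kappa\Big)^{d+2}\bigg)^{4L/R}.
\]
\end{thm}

\begin{proof}[Proof that Theorem \ref{t:count} implies Theorem \ref{t:count-intro}]
We may assume $t=L/R>1/2$. For a fixed $A>0$ we have $A^t=\cO_A((1+t)^t)$, and $t<L/\kappa$. Hence
\begin{equation}\label{e:beta}
\#\Loc{g,n}=\cO_{g,n}\Big(\frac LR\Big(1+\frac L\kappa\Big)^{\beta L/R}\Big)
\end{equation}
with $\beta=4(d+2)+1$. Since $d\leq3\chi+3$, we have $\beta\leq12\chi+21$.
\end{proof}

We now fix a pair $(Z,\gamma)$, and parametrize $\gamma:\R\to Z$ by arc length, with period $\ell\leq L$. Every non-contractible loop in $Z$ is longer than $\kappa$, because a shortest closed geodesic is simple.

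\subsection{Cutting a geodesic into simple arcs}

\begin{lem}\label{l:cut}
We have $\ell>R/2$, and $\gamma$ is a concatenation of fewer than $4L/R$ embedded compact arcs. Their endpoints can be chosen outside any given finite set.
\end{lem}

\begin{proof}
Every real number lies in a maximal open interval $(a,b)$ on which $\gamma$ is injective, and $b-a\leq\ell$. We claim that $b-a>R/2$.

The geodesic $\gamma$ is not simple and has finitely many self-intersections. By maximality, both $\gamma(a)$ and $\gamma(b)$ therefore lie on $\gamma((a,b))$. So $\Gamma=\gamma([a,b])$ is a graph of Euler characteristic $-1$, and a regular neighbourhood $P$ of $\Gamma$ is a pair of pants or a once-holed torus.

The geodesic goes straight through each vertex $v$ of $\Gamma$, so the angles $\theta$ between consecutive edges are all at most $\pi$. They satisfy
\[
\sum_\theta(\pi-\theta)=\sum_v(\pi\deg v-2\pi)=2\pi.
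\]
By Gauss--Bonnet, a disc component of $Z\setminus\Gamma$ would contribute more than $2\pi$ to this sum of non-negative terms, so there is none. Nor does $\Gamma$ lie in a disc, since it contains a geodesic loop. Hence no component of $\partial P$ is contractible. If two of them are homotopic, we add to $P$ the annulus between them, which gives a once-holed torus. Straightening the boundary now yields an embedded pair of pants or once-holed torus, with geodesic boundary of total length at most $2(b-a)$. It is not a tangle, which proves the claim.

Take a minimal cover of $\R/\ell\Z$ by images of such intervals, with $m$ members. Among three intervals with a common point, one lies in the union of the other two, so no point is covered three times. Thus $mR/2<2\ell$. It remains to cut $\gamma$ once in each overlap of consecutive intervals.
\end{proof}

\subsection{A triangulation with few crossings}

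Let $B=\partial Z$ if $n\geq1$, and let $B$ be a point outside $\gamma$ if $n=0$. In both cases $\gamma$ avoids $B$. A \emph{triangulation} is a system of arcs with ends on $B$, called \emph{edges}, that cuts $Z$ into triangles. When $n\geq1$, a triangle means a hexagon with three alternate sides in $B$, which we regard as its corners. By Euler's formula there are $d$ edges.

We use the classical Delaunay decomposition, dual to the cut locus of $B$; see \cite{DeBlois} for $n=0$ and \cite{BE,Mondello} for $n\geq1$. In the universal cover, each of its cells is the convex polygon spanned by the components of the preimage of $B$ that are nearest to a vertex of the cut locus. When $n\geq1$, these components are joined by their common perpendiculars. Subdividing the cells by diagonals, we obtain a triangulation with the following property:
\begin{quote}
each edge is a geodesic arc, and is homotopic, with endpoints gliding on $B$, to the union of two shortest paths from some point to $B$.
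\end{quote}

\begin{lem}\label{l:cross}
In one period, $\gamma$ meets a length-minimizing segment with an end on $B$ at most $2L/\kappa$ times. It crosses each edge of the above triangulation at most $4L/\kappa$ times.
\end{lem}

\begin{proof}
Let $\sigma$ be such a segment, and suppose that $\gamma(s),\gamma(t)\in\sigma$ with $0<t-s\leq\kappa/2$. The part of $\sigma$ between these points has length at most $t-s$. Together with $\gamma([s,t])$ it forms a loop of length $\leq\kappa$, which is contractible. The two geodesic segments then coincide, so $\sigma$ runs along $\gamma$. This is impossible, as $\sigma$ reaches $B$. Successive meeting times thus differ by more than $\kappa/2$, which gives the first claim.

The crossings of $\gamma$ with an edge correspond to the lifts of $\gamma$ that cross a fixed lift of the edge. Each of them separates the two components of the preimage of $B$ joined by the lifted edge. It therefore meets one of the two lifted shortest paths, and the second claim follows.
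\end{proof}

\subsection{Counting simple arcs}

Fix a triangulation with $d$ edges, and orient the edges. Let $\alpha$ be an embedded oriented compact arc that avoids $B$, is transverse to the edges, and has its endpoints off the edges. Its \emph{chords} are its pieces between consecutive crossings. We call $\alpha$ \emph{normal} if each chord joins two different sides of a triangle. The \emph{word} of $\alpha$ lists the edges that it crosses, with the direction of each crossing; there are $2d$ letters.

\begin{lem}\label{l:words}
The normal arcs that cross each edge at most $K$ times have at most $4d^2(1+K)^{d+2}$ different words.
\end{lem}

\begin{proof}
If the word is not empty, record the number $x_e$ of crossings with each edge $e$. For the first and the last crossing, record also the letter, and the rank among the crossings along that edge. There are at most $(1+K)^d(2dK)^2$ possible records, so it suffices to recover the word from the record.

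Every crossing has a chord on both sides of its edge, except that there is none before the first crossing and none after the last. So we know which points on the sides of each triangle are ends of chords. Say the three sides carry $y_1,y_2,y_3$ such points. Then exactly $(y_1+y_2-y_3)/2$ chords join sides $1$ and $2$. Since all chords are disjoint, these are nested around the common corner and use the ends nearest to it. The same holds at the other corners, so all the chords are determined. Following them from the first crossing gives the word.
\end{proof}

\subsection{Proof of Theorem \ref{t:count}}

There are finitely many ways of gluing $2d/3$ triangles. So the triangulated surface $Z$ is the image, under an orientation-preserving homeomorphism, of one of $C_{g,n}$ fixed triangulated models.

Cut $\gamma$ as in Lemma \ref{l:cut}, at points off the edges. The resulting arcs are normal, because two distinct geodesics of the hyperbolic plane meet at most once. By Lemma \ref{l:cross}, we can apply Lemma \ref{l:words} in the model with $K=4L/\kappa$. The triangles are simply connected, so the concatenation of the words of the arcs determines the free homotopy class of $\gamma$. After padding with empty words, the type of $(Z,\gamma)$ is thus determined by a model and a list of $\lfloor4L/R\rfloor$ words, each taken from a set of size at most $4d^2(1+4L/\kappa)^{d+2}$. \qed

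\subsection{The exponent in small signatures}

The proofs of the theorems are complete. We finally check that we also recover the bound given for each signature in \cite[Theorem 4.6]{AM}, namely
\[
\cO_{g,n}\Big(\frac LR\Big(3+\frac{48L^2}{\kappa^2}\Big)^{6(6g-6+2n)L/R}\Big(1+\frac L\kappa\Big)^{6L/R}\Big).
\]
As $3+48x^2\geq(1+x)^2$, it follows from \eqref{e:beta} whenever $\beta\leq6+12(6g-6+2n)$. Our value $\beta=4d+9$ satisfies this in every signature except $(0,4)$ and $(0,3)$, where we need $\beta\leq30$ and $\beta\leq6$ respectively.

\emph{Signature $(0,4)$.} One power of $K$ can be saved in Lemma \ref{l:words}. Suppose that every corner is cut off by a chord, and that neither the first nor the last crossing is an outermost crossing on its edge. Then the chords nearest to a component of $B$ form a closed curve, which an embedded arc cannot contain. So either one of the two ranks equals $1$ or $x_e$, or $y_1+y_2-y_3=0$ at some corner. The latter is an affine relation between the $x_e$, non-trivial because its coefficients add up to $1$. This leaves $\cO_d((1+K)^{d+1})$ records, and \eqref{e:beta} holds with $\beta=4d+5=29$.

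\emph{Signature $(0,3)$.} Since $Z$ is not a tangle, it has a boundary component of length $z>R$. The two seams ending on it cut $Z$ into a disc; let $u,v$ be the dual generators of $\pi_1(Z)$. Folding $Z$ onto one of its two hexagons shows that these seams are length-minimizing, and at distance $z/2$ from each other. The non-simple geodesic $\gamma$ meets both, and passes from one to the other fewer than $2L/R$ times. By Lemma \ref{l:cross}, it is conjugate to a product $u^{k_1}v^{k_2}u^{k_3}\cdots$ of $\lfloor2L/R\rfloor$ factors with $|k_i|\leq2L/\kappa$. So there are at most $(1+4L/\kappa)^{2L/R}$ types, and \eqref{e:beta} holds with $\beta=3$.

\end{document}
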